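\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks
\begin{document}
\title{A short proof of the optimal bound for designs on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B. Gariboldi and G. Gigante \cite{GG} that a compact connected Riemannian manifold $\M$ of dimension $d$ carries an $L$-design with $N$ nodes whenever $N\ge C_{\M}L^d$. The nodes are found along a single curve, by means of a criterion of D. Kane. No equal measure partition, gradient flow or heat kernel estimate is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $\M$ be a smooth Riemannian manifold of dimension $d\ge1$ that is compact, connected and without boundary. It need not be orientable. Write $\mu$ for its volume measure, scaled to have total mass one, and $|x-y|$ for the geodesic distance. Fix a real orthonormal basis $\{\varphi_k\}_{k\ge0}$ of $L^2(\M,d\mu)$ with $\Delta\varphi_k=\lambda_k^2\varphi_k$, where $\Delta$ is the nonnegative Laplace-Beltrami operator and $0=\lambda_0<\lambda_1\le\lambda_2\le\ldots$. For $L\ge0$ put
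\[
\Pi_L=\operatorname{span}\{\varphi_k:\lambda_k\le L\},\qquad
\Pi_L^0=\operatorname{span}\{\varphi_k:0<\lambda_k\le L\}.
\]
The elements of $\Pi_L$ are called diffusion polynomials, and $\Pi_L^0$ consists of those with mean zero. Points $x_1,\ldots,x_N$ of $\M$ form an $L$-design when the average of every $P\in\Pi_L$ over these points equals $\int_\M P\,d\mu$. Equivalently,
\[
\sum_{j=1}^NP(x_j)=0\quad\text{for every }P\in\Pi_L^0.
\]

An $L$-design has at least $c_\M L^d$ nodes \cite[Proposition 1]{GG}. That this order is attained on the sphere was conjectured by Korevaar and Meyers \cite{KM} and proved by Bondarenko, Radchenko and Viazovska \cite{BRV}, who obtained designs of every size $N\ge C_dL^d$. Their method was carried over to algebraic manifolds by Etayo, Marzo and Ortega-Cerd\`a \cite{EMOC}, and to oriented Riemannian manifolds by Gariboldi and Gigante \cite{GG}. It starts with one point in each region of an equal measure partition with small diameters \cite{GL}, moves these points by a regularized gradient flow, and controls the motion with a Marcinkiewicz-Zygmund inequality for gradients. Most of \cite{GG} is devoted to this inequality, which is derived there from Gaussian bounds on derivatives of the heat kernel. Of this scheme we keep only the concluding topological step.

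\begin{theorem}\label{brouwer}
Let $f$ be a continuous map from the closed unit ball of a finite dimensional real Hilbert space $H$ into $H$. If $\langle P,f(P)\rangle>0$ whenever $\|P\|=1$, then $f$ has a zero.
\end{theorem}

Indeed, otherwise Brouwer's theorem would give a fixed point of $-f/\|f\|$, and such a point violates the hypothesis.

Our second ingredient makes the problem one dimensional. For a piecewise $\mathcal C^1$ curve $\gamma:[0,1]\to\M$ and a smooth function $P$, set
\[
\Var_\gamma(P)=\int_0^1|(P\circ\gamma)'(t)|\,dt,\qquad
\max_\gamma P=\max_{0\le t\le1}P(\gamma(t)).
\]
The following is a slightly weakened case of \cite[Proposition 20]{Kane}. We shall prove it in full; the idea of using quantiles of a measure on the curve is also Kane's.

\begin{theorem}[Kane]\label{kane}
Let $N$ be a positive integer, and suppose that
\begin{equation}\label{criterion}
\Var_\gamma(P)<N\max_\gamma P\quad\text{for every nonzero }P\in\Pi_L^0.
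\end{equation}
Then there is an $L$-design with $N$ nodes, not necessarily distinct, lying on $\gamma$.
\end{theorem}

Kane applied his criterion on the sphere, to a curve running twice along the edges of an embedded graph, and obtained designs with $O(L^d(\log L)^{d-1})$ nodes. In dimension one, Gilboa and Peled \cite{GP} combined it with the $L^1$ Bernstein inequality and obtained sharp bounds for doubling weights. The point of this note is that the criterion gives the sharp order on every manifold. It suffices to take a tour of a net of mesh comparable to $1/L$, and to compare both sides of \eqref{criterion} with $\|P\|_1$.

\begin{theorem}\label{curve}
There is a constant $A\ge1$, depending only on $\M$, such that for every $L\ge1$ some piecewise $\mathcal C^1$ curve $\gamma:[0,1]\to\M$ satisfies
\[
\Var_\gamma(P)<AL^d\max_\gamma P\quad\text{for every nonzero }P\in\Pi_L^0.
\]
\end{theorem}

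Together, Theorems \ref{kane} and \ref{curve} give the main theorem of \cite{GG}.

\begin{theorem}\label{final}
There is a constant $C_\M$ such that, for every $L\ge0$ and every positive integer $N\ge C_\M L^d$, the manifold $\M$ carries an $L$-design with exactly $N$ nodes. The nodes can be taken pairwise distinct.
\end{theorem}

The only estimate on diffusion polynomials that we need is the Bernstein type inequality of Proposition \ref{bernstein}. Inequalities of this kind are known from the work of Filbir and Mhaskar \cite{FM}. We prove ours directly from the Sobolev inequality and the finite propagation speed of waves, by the method of Cheeger, Gromov and Taylor \cite{CGT}.

A closely related recent work is that of Ehler \cite{Ehler} on design curves, where the nodes are replaced by the arclength measure of a curve. There, too, orientability is dropped, a density depending on $P$ takes the place of the gradient flow, and local oscillations are compared with $\|P\|_1$. That argument uses an equal measure partition and a family of curves with adjustable detours. Here the curve is fixed, and it does not depend on $N$.

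\section{Facts about Riemannian manifolds}

We collect the textbook facts that will be used. The letter $C$ stands for positive constants depending only on $\M$, the ball $B(x,r)$ is open, and $\|\cdot\|_p$ is the norm of $L^p(\M,d\mu)$.

Any two points of $\M$ are joined by a minimizing geodesic. There are positive constants $c_1,c_2$ such that, for all $x\in\M$,
\begin{equation}\label{volume}
\mu(B(x,r))\ge c_1r^d\quad(0<r\le1),\qquad \mu(B(x,r))\le c_2r^d\quad(r>0).
\end{equation}
Call $Z\subset\M$ $h$-separated if distinct points of $Z$ are at distance at least $h$. The balls $B(z,h/2)$, $z\in Z$, are then disjoint. Hence for $0<h\le1$, $r\ge h$ and $y\in\M$,
\begin{equation}\label{count}
\#\{z\in Z:|z-y|<r\}\le C(r/h)^d.
\end{equation}

Since $2d>1+d/2$, the Sobolev space $H^{2d}(\M)$, which is the domain of $\Delta^d$, is contained in $\mathcal C^1(\M)$. For $f$ in this space and $L\ge1$,
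\begin{equation}\label{sobolev}
\|f\|_\infty+L^{-1}\|\nabla f\|_\infty\le CL^{d/2}\left(\|f\|_2+L^{-2d}\|\Delta^df\|_2\right).
\end{equation}
To see this, apply the Euclidean inequality $\|u\|_\infty+\|\nabla u\|_\infty\le C(\|u\|_2+\|\nabla^{2d}u\|_2)$ to $u(\cdot/L)$. Through a fixed finite atlas and partition of unity, the result bounds the left side of \eqref{sobolev} by $CL^{d/2}(\|f\|_2+L^{-2d}\|f\|_{H^{2d}})$. Then use the elliptic estimate $\|f\|_{H^{2d}}\le C(\|f\|_2+\|\Delta^df\|_2)$. See \cite[Chapters 4 and 5]{Taylor}.

For a bounded function $F$ on $[0,+\infty)$, the operator $F(\sqrt\Delta)$ multiplies $\varphi_k$ by $F(\lambda_k)$, and its norm on $L^2$ is at most $\sup|F|$. Solutions of the wave equation travel at speed at most one (see \cite[Chapter 2]{Taylor} or \cite{CGT}): for $f\in L^2$ and $t\in\mathbb R$,
\begin{equation}\label{wave}
\operatorname{supp}\big(\cos(t\sqrt\Delta)f\big)\subset\{x\in\M:\operatorname{dist}(x,\operatorname{supp}f)\le|t|\}.
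\end{equation}

\section{Estimates on gradients}

\begin{proposition}\label{bernstein}
There is a constant $C_3\ge1$, depending only on $\M$, such that for all $L\ge1$, all $0<h\le1/L$, all $h$-separated sets $Z$ and all $P\in\Pi_L$,
\[
\sum_{z\in Z}\sup_{B(z,h)}\|\nabla P\|\le C_3Lh^{-d}\|P\|_1.
\]
\end{proposition}

\begin{proof}
Define
\[
D=\frac{\sqrt\Delta}{L},\qquad E=\left(\frac{\sin D}{D}\right)^{2d},\qquad T_t=E\cos(tD)E\quad(t\in\mathbb R).
\]
Both $E$ and $L^{-2d}\Delta^dE=(\sin D)^{2d}$ are contractions of $L^2$. By \eqref{sobolev}, for $f\in L^2$,
\[
\|Ef\|_\infty+L^{-1}\|\nabla Ef\|_\infty\le CL^{d/2}\|f\|_2.
\]
As $E$ is self-adjoint, duality gives $\|Ef\|_2\le CL^{d/2}\|f\|_1$. Since $\cos(tD)$ is also a contraction of $L^2$, we obtain, uniformly in $t$,
\begin{equation}\label{smoothing}
\|\nabla T_tf\|_\infty\le CL^{d+1}\|f\|_1.
\end{equation}

By \eqref{wave}, the operator $(\sin D)/D=\int_0^1\cos(uD)\,du$ enlarges supports by at most $1/L$, so $T_t$ enlarges them by at most $(4d+|t|)/L$. Put $r_t=(4d+1+|t|)/L$. Because $h\le 1/L$, the functions $T_tP$ and $T_t(P\chi_{B(z,r_t)})$ agree on $B(z,h)$. Therefore \eqref{smoothing} and \eqref{count} give
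\begin{equation}\label{local}
\begin{split}
\sum_{z\in Z}\sup_{B(z,h)}\|\nabla T_tP\|
&\le CL^{d+1}\sum_{z\in Z}\int_{B(z,r_t)}|P|\,d\mu\\
&\le CL^{d+1}(r_t/h)^d\|P\|_1=C(4d+1+|t|)^dLh^{-d}\|P\|_1.
\end{split}
\end{equation}

Finally, extend $(s/\sin s)^{4d}$ from $[-1,1]$ to an even smooth function with compact support. Fourier inversion provides a Schwartz function $a$, depending only on $d$, such that
\[
\int_{\mathbb R}a(t)\left(\frac{\sin s}{s}\right)^{4d}\cos(ts)\,dt=1\quad\text{for }|s|\le1.
\]
Taking $s=\lambda_k/L$ shows that $P=\int_{\mathbb R}a(t)T_tP\,dt$, an identity in the finite dimensional space $\Pi_L$. It remains to multiply \eqref{local} by $|a(t)|$ and integrate in $t$.
\end{proof}

\section{Proof of Theorem \ref{curve}}

Let $\delta=\min\{1,(4c_2C_3)^{-1}\}$ and $h=\delta/L$. We build a net and a curve through it at the same time, starting with any point $z_1$ and the constant curve at $z_1$.

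Suppose that the curve passes through $z_1,\ldots,z_k$, and that the balls $B(z_i,h)$, $i\le k$, do not cover $\M$. Since $\M$ is connected, there is a point $z_{k+1}$ at distance exactly $h$ from the set $\{z_1,\ldots,z_k\}$. Choose $i\le k$ with $|z_i-z_{k+1}|=h$. At one moment when the curve is at $z_i$, insert a trip to $z_{k+1}$ and back along a minimizing geodesic. This trip has length $2h$ and, apart from its endpoints, lies in $B(z_{k+1},h)$.

The chosen points are $h$-separated, so by \eqref{count} the process stops. We are left with an $h$-separated set $Z$ such that the balls $B(z,h)$, $z\in Z$, cover $\M$, and with a curve $\gamma$ through all of $Z$, which we parametrize by $[0,1]$.

Let $P\in\Pi_L^0$ be nonzero, and write $s_z=\sup_{B(z,h)}\|\nabla P\|$. Adding the contributions of the trips and applying Proposition \ref{bernstein}, we get
\begin{equation}\label{upper}
\Var_\gamma(P)\le2h\sum_{z\in Z}s_z\le2C_3\delta^{1-d}L^d\|P\|_1.
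\end{equation}
Next, write $u^+=\max\{u,0\}$ and $m=\max_\gamma P$. On $B(z,h)$ we have $P\le P(z)+hs_z\le m+hs_z$, so that on all of $\M$
\[
P^+\le m^++h\sum_{z\in Z}s_z\chi_{B(z,h)}.
\]
Integrate this inequality. Since $P$ has mean zero, \eqref{volume} and Proposition \ref{bernstein} yield
\[
\frac12\|P\|_1=\int_\M P^+d\mu\le m^++c_2h^{d+1}\sum_{z\in Z}s_z\le m^++c_2C_3\delta\|P\|_1\le m^++\frac14\|P\|_1.
\]
Thus $m\ge\|P\|_1/4>0$. In view of \eqref{upper}, the theorem holds with $A=9C_3\delta^{1-d}$.\qed

\section{Proof of Theorems \ref{kane} and \ref{final}}

We may assume $L\ge\lambda_1$, for otherwise $\Pi_L^0=\{0\}$ and any points form an $L$-design. Give $\Pi_L^0$ the inner product of $L^2$, and let $\mathcal B$ be its closed unit ball.

\begin{lemma}\label{quantiles}
If \eqref{criterion} holds, there are continuous maps $x_1,\ldots,x_N$ from $\mathcal B$ to $\gamma([0,1])$ such that
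\[
\sum_{j=1}^NP(x_j(P))>0\quad\text{whenever }\|P\|_2=1.
\]
\end{lemma}

We deduce the two theorems before proving the lemma. Define the smooth map
\[
\Phi_N:\M^N\to\Pi_L^0,\qquad
\Phi_N(x_1,\ldots,x_N)=\sum_{j=1}^N\ \sum_{0<\lambda_k\le L}\varphi_k(x_j)\varphi_k.
\]
Then $\langle P,\Phi_N(x_1,\ldots,x_N)\rangle=\sum_jP(x_j)$ for $P\in\Pi_L^0$, so the $L$-designs with $N$ nodes are the zeros of $\Phi_N$. By the lemma, $f(P)=\Phi_N(x_1(P),\ldots,x_N(P))$ satisfies the hypotheses of Theorem \ref{brouwer}. Hence it has a zero, and Theorem \ref{kane} follows. By Theorem \ref{curve}, there is then an $L$-design with $N$ nodes whenever $L\ge1$ and $N\ge AL^d$.

We now show that the nodes can be taken distinct if $L\ge1$ and $N\ge3AL^d$. By compactness of the unit sphere, Theorem \ref{brouwer} applies also to $f-Q$ for all small $Q\in\Pi_L^0$. So the range of $\Phi_n$ contains a neighbourhood of $0$ for every $n\ge AL^d$. Write $N=n'+n''$ with $n',n''\ge AL^d$. By Sard's theorem, $\Phi_{n'}$ has a regular value $Q$ so small that $Q=\Phi_{n'}(x')$ and $-Q=\Phi_{n''}(x'')$ for some $x',x''$. Then $(x',x'')$ is a zero of $\Phi_N$ at which $d\Phi_N$ is surjective. Such zeros therefore form a nonempty submanifold $Y$ of $\M^N$, with tangent spaces $\ker d\Phi_N$.

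Choose $x\in Y$ with as many distinct coordinates as possible, and suppose that $x_i=x_j$ for some $i\ne j$. Take a nonzero $v\in T_{x_i}\M$. The vector with $v$ in place $i$, $-v$ in place $j$ and zero elsewhere lies in $\ker d\Phi_N$. A short motion in $Y$ with this initial velocity separates $x_i$ from $x_j$ and creates no new coincidence, which contradicts the choice of $x$.

If $\lambda_1\le L<1$, we use a $1$-design, which is also an $L$-design. This proves Theorem \ref{final} with $C_\M=3A\max\{1,\lambda_1^{-d}\}$.

\begin{proof}[Proof of Lemma \ref{quantiles}]
For $P\in\mathcal B$ and $t\in[0,1]$ let
\[
g_P(t)=P(\gamma(t))-\frac1N\Var_\gamma(P),\qquad \rho_P(t)=g_P^+(t)+\varepsilon,
\]
where $\varepsilon>0$ is to be chosen. The map $P\mapsto g_P$ is continuous in the uniform norm, since $\Var_\gamma$ is a seminorm on a finite dimensional space. By \eqref{criterion}, the continuous function $P\mapsto\int_0^1(g_P^+)^2dt$ is positive on the unit sphere, and so has a positive minimum there. We may therefore fix $\varepsilon$ so small that
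\begin{equation}\label{positive}
\int_0^1g_P\rho_P\,dt=\int_0^1(g_P^+)^2dt+\varepsilon\int_0^1g_P\,dt>0\quad\text{whenever }\|P\|_2=1.
\end{equation}

Let $\nu_P$ be the probability measure on $[0,1]$ with density proportional to $\rho_P$. Define $0=t_0(P)<t_1(P)<\ldots<t_N(P)=1$ by
\[
\nu_P([0,t_j(P)])=j/N,
\]
and put $x_j(P)=\gamma(t_j(P))$. These maps are continuous, because
\[
\varepsilon|t_j(P)-t_j(Q)|\le\left|\int_{t_j(Q)}^{t_j(P)}\rho_P\,dt\right|\le2\int_0^1|\rho_P-\rho_Q|\,dt.
\]
Each interval $I_j=[t_{j-1}(P),t_j(P)]$ has $\nu_P$-measure $1/N$, and for $t\in I_j$
\[
P(x_j(P))\ge P(\gamma(t))-\int_{I_j}|(P\circ\gamma)'(u)|\,du.
\]
Integrating over $I_j$ against $\nu_P$ and summing in $j$, we find
\[
\frac1N\sum_{j=1}^NP(x_j(P))\ge\int_0^1P\circ\gamma\,d\nu_P-\frac1N\Var_\gamma(P)=\int_0^1g_P\,d\nu_P.
\]
By \eqref{positive}, the right side is positive when $\|P\|_2=1$.
\end{proof}

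\end{document}
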